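\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bv}{\mathbf{v}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{{\bf EXTENDED ELECTRODYNAMICS}:\\
Many-Photon Solutions, Their Mean Fields\\ and the Energy Cost of a Maxwell Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The photon-like vacuum solutions of Donev and Tashkova are finite solitons which move along one direction and obey Planck's relation. We construct smooth global solutions made of arbitrarily many such solitons, moving in many directions without collisions, and we study their limits as $h\to0$. No non-zero Maxwell field of finite energy can be added to such a solution. Nevertheless, {\it every} field in $H^1(\R^4)$ is a weak limit of them with bounded energy. We find the optimal local lower bound for this energy, and we determine all limits of the energy-momentum tensor. Finally, by means of rays tangent to concentric spheres, we prove that the least energy which reproduces a Maxwell pulse during the time interval $[T,2T]$ is of exact order $T^{1/2}$.
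\end{abstract}

\section{Explicit many-photon vacuum solutions}

The vacuum equations of Extended Electrodynamics, studied by Donev and Tashkova in [1], are
\begin{equation}\label{eed}
\delta F\wedge *F=0,\quad \delta *F\wedge **F=0,\quad
\delta *F\wedge *F-\delta F\wedge F=0.
\end{equation}
We work with the complex vector $\bF=\mathbf{E}+i\mathbf{B}$, in units in which the speed of light is 1 and the energy is $W=\int|\bF|^2dx$. The dot product is always bilinear. Put
\[
q={\rm div}\,\bF,\qquad \bj=-\partial_t\bF-i\,{\rm rot}\,\bF ,
\]
so that Maxwell's equations are $q=0$, $\bj=0$. The three-dimensional form of (\ref{eed}), given in [2], becomes
\begin{equation}\label{vec}
q\bF=i\,\bj\times\bF,\quad \bj\cdot\bF=0;\qquad
{\rm Re}\,(\bar q\bF-i\,\bar\bj\times\bF)=0,\quad {\rm Re}\,(\bar\bj\cdot\bF)=0.
\end{equation}
The first pair combines the difference of the first two equations (\ref{eed}) with the third one. The second pair is the sum of the first two.

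For $n\in S^2$ let $\Pi_n$ be the complex line $\{\bv\in\C^3:\ i\,n\times\bv=\bv\}$, and let $P_n$ be the orthogonal projection on it. A unit vector $\be\in\Pi_n$ satisfies $\be\cdot\be=0$, $\bar\be\times\be=in$ and $\bar\be\in\Pi_{-n}$. For $\bF=\psi\be$ with constant $\be$ we find
\begin{equation}\label{cur}
q=\be\cdot\nabla\psi,\qquad \bj=-(D\psi)\,\be+qn,\qquad D=\partial_t+n\cdot\nabla .
\end{equation}
The first pair in (\ref{vec}) then holds identically, and the second reduces to $D|\psi|^2=0$. These are the solutions found in [1]. The finite {\it photon-like} ones are
\begin{equation}\label{phot}
\bS=\phi(x-tn)\,e^{i\nu t}\,\be,\qquad W(\bS)=h|\nu| ,
\end{equation}
where $\phi\in C_c^\infty(\R^3)$ is real and $|\nu|=1/L\neq0$ is the inverse scale factor.

We call a finite family of bounded open sets $U_k\subset\R^3$ and directions $n_k$ a {\it packing} if
\[
(U_k+tn_k)\cap(U_l+tn_l)=\emptyset\qquad\mbox{for all }k\neq l,\ t\in\R .
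\]
Take photon-like solutions $\bS_k$ with the same $h$, with directions $n_k$ and with ${\rm supp}\,\phi_k\subset U_k$. Their supports in space-time are disjoint, so $\sum\bS_k$ is a smooth global solution of (\ref{eed}). We call it a {\it many-photon solution}.

We say that $\bG$ is a {\it mean field with energy $W$} if there are many-photon solutions $\bF_h$, one for each value of the constant $h$, such that as $h\to0$
\begin{equation}\label{conv}
W(\bF_h)\to W,\qquad \int\bF_h(t)\cdot\Phi\,dx\to\int\bG(t)\cdot\Phi\,dx
\end{equation}
for every $\Phi\in L^2(\R^3,\C^3)$, locally uniformly in $t$. For a field $\bM$ and a time interval $J$ we put
\[
{\cal W}(\bM;J)=\inf\{W:\ \mbox{some mean field with energy $W$ equals $\bM$ for }t\in J\}.
\]

The result of [1] describes a single photon. Donev and Trifonov [2] obtained coherence conditions for the superposition of two of them. In [3] it is remarked that non-overlapping solitons with a common direction form a flow of photon-like objects; see also the monograph [4]. As far as we know, the question which fields can be built of such objects, and with how much energy, has not been treated. We prove the following.

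\medskip
$1^0$. {\it A non-zero many-photon solution admits no Maxwell admixture of finite energy} (Theorem 1).

$2^0$. {\it Every field in $H^1(\R^4)$ is a mean field} (Theorem 2). {\it The energy of a mean field is at least $\int(|\bG|^2+|\bG\cdot\bG|)\,dx$, and this integrand is optimal} (Theorem 3).

$3^0$. {\it The limits of the energy-momentum tensor are exactly the tensors of collisionless radiation} (Theorem 4).

$4^0$. {\it For a non-zero Maxwell pulse, ${\cal W}(\bM;[T,2T])$ is of exact order $T^{1/2}$. No non-zero Maxwell field of finite energy is a mean field for all times} (Theorem 5).

\medskip\noindent
{\it Remark}. In [1] it is stated that every non-linear solution has a single adapted direction. We do not use this statement, and the solutions below do not satisfy it. Fine layering is a standard way to generate weak limits [5], and our plane layers resemble the oscillating shear flows of DiPerna and Majda [6]. The kinetic limit $3^0$ is analogous to the one proposed by Burnett for gravity [7].

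\medskip
We shall need three classical facts. By a {\it pulse} we mean a Maxwell field with initial data in $C_c^\infty$.

(a) The Maxwell evolution is unitary on the divergence-free fields in $L^2$, and the pulses are dense among these fields.

(b) A pulse with data in $|x|\le R$ at $t=0$ vanishes for $\big||x|-|t|\big|>R$ and is uniformly $O(1/|t|)$. For $t\ge0$ and large $\rho=|x|$ it has the form $\rho^{-1}\bg(\rho-t,x/\rho,1/\rho)$, where $\bg$ is smooth up to $1/\rho=0$ (Friedlander [8]; see [9, Sec.~6.2]).

(c) A smooth solution of the wave equation which vanishes near a time-like segment vanishes in the double cone with the same end points (the Holmgren--John theorem [10]).

\medskip
We begin with $1^0$. Let $\bM$ be a smooth Maxwell field of finite energy, and suppose that $\bF=\sum\bS_k+\bM$ solves (\ref{vec}). Consider the open set $O$ on which $\bS_1=\psi\be$ is different from zero. There the current of $\bF$ is that of $\bS_1$, so by (\ref{cur}) we have $\bj=p\be+qn$ with $p=-i\nu\psi\neq0$. Write $\bF=F_+\be+F_0n+F_-\bar\be$. The $\be$-component of the first equation (\ref{vec}) is $pF_0=0$, and the second equation is $pF_-+qF_0=0$. Hence $\bM=g\be$ on $O$ for some function $g$.

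Maxwell's equations and (\ref{cur}) give $Dg=0$, while (\ref{vec}) gives $D|\psi+g|^2=0$. Along each ray $\psi$ rotates with the frequency $\nu\ne0$ and $g$ is constant, so $g=0$. Thus $\bM$ vanishes on $O$.

After a motion of $\R^3$, the set $O$ contains a tube $x_1^2+x_2^2<\epsilon^2$, $|t-x_3|<2\epsilon$. Apply (c) to the segments in the plane $x_1=x_2=0$ with end points $(t-x_3,t+x_3)=\pm(\epsilon,V)$. As $V\to\infty$ their double cones exhaust the slab $|t-x_3|<\epsilon$, so $\bM=0$ in this slab. Therefore the part of $\bM$ lying in $x_3<t$ is itself a Maxwell field.

By (a), the scalar product of this part with any pulse is independent of $t$. By (b), as $t\to-\infty$ the pulse is $O(1/|t|)$, and its support meets $\{x_3<t\}$ in a set of volume $O(|t|)$. The scalar product is thus $O(|t|^{-1/2})$, hence zero, and by density this part of $\bM$ vanishes. The part lying in $x_3>t$ is treated in the same way with $t\to+\infty$. We have proved

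\begin{theorem}
If the sum of a non-zero many-photon solution and a smooth Maxwell field of finite energy solves {\rm(\ref{eed})}, then the Maxwell field is zero.
\end{theorem}

So a classical wave cannot be superposed on the photons. We now examine whether it can be made of them.

\section{Collision-free distributions of rays}

For bounded energies it suffices to test (\ref{conv}) on a countable dense set of continuous $\Phi$ with compact support, and this convergence is metrizable. By a diagonal argument, {\it a limit of mean fields, in the sense of} (\ref{conv}), {\it is again a mean field with the limiting energy}. We may therefore approximate in several successive steps.

The first step disposes of Planck's relation. A {\it step field} is a sum
\[
\sum_k 1_{U_k}(x-tn_k)\,e^{i\nu_kt}\,\bv_k,\qquad \bv_k\in\Pi_{n_k},\quad \nu_k\neq0,
\]
taken over a packing. Let $w>0$ be the energy of one term, whose index we omit. For small $h$ let $N$ be the largest integer with $Nh|\nu|<w$. Cut $U$ by parallel planes into $N$ open parts of equal volume. In each part choose a smooth function with compact support, with values in $[0,1]$, and with $|\bv|^2$ times the integral of its square equal to $h|\nu|$. This gives $N$ photon-like solutions. If $\phi$ is the sum of the $N$ functions, then
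\[
|\bv|^2\int_U(1-\phi)^2dx\le|\bv|^2\int_U(1-\phi^2)\,dx=w-Nh|\nu|\le h|\nu| .
\]
Hence {\it every step field is a limit of many-photon solutions in the norm of $L^2$, uniformly in $t$}.

We label a ray $t\mapsto x+tn$ by $(x,n)\in\R^3\times S^2$, and we associate with a packing the measure $\sum_k1_{U_k}dx\otimes\delta_{n_k}$. A measure $\sigma$ will be called {\it collision-free} if it is a weak limit of such measures, all supported in one compact set. A weak limit of collision-free measures with supports in one compact set is again collision-free.

Let $\sigma$ be collision-free, and let an amplitude $\bc(x,n,t)\in\Pi_n$ be given for $(x,n)\in{\rm supp}\,\sigma$. We want to realize the field $\bG$ defined by
\begin{equation}\label{mean}
\int\bG(t)\cdot\Phi\,dx=\int\bc(x,n,t)\cdot\Phi(x+tn)\,d\sigma(x,n).
\end{equation}
Suppose first that $\bc$ is a finite sum, and define $A$ by
\begin{equation}\label{trig}
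\bc=\sum_\alpha\bc_\alpha(x,n)\,e^{i\nu_\alpha t},\qquad A=\sum_\alpha|\bc_\alpha| ,
\end{equation}
where the $\bc_\alpha(x,n)\in\Pi_n$ are continuous and $\nu_\alpha\neq0$. Extending the $\bc_\alpha$ continuously and applying $P_n$, we may assume that they are defined on all of $\R^3\times S^2$.

Let $\sigma$ be the measure of a packing. Cut each $U_k$ into small open cells, discarding a null set, and freeze the $\bc_\alpha$ at one point of each cell. Omit the cells in which the frozen $A$ is zero. Cut every other cell into open parts of relative volumes $|\bc_\alpha|/A$, and give the part with index $\alpha$ the vector $A\bc_\alpha/|\bc_\alpha|$ and the frequency $\nu_\alpha$. This is a step field. As the diameters of the cells tend to zero, uniform continuity shows that it converges to (\ref{mean}) and that its energy tends to $\int A^2d\sigma$.

Both $\int A^2d\sigma$ and the right-hand side of (\ref{mean}) are continuous under weak convergence of $\sigma$, the latter locally uniformly in $t$. So the conclusion holds for every collision-free $\sigma$.

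Suppose next that $\bc$, $\partial_t\bc$ and $\partial_t^2\bc$ are continuous and vanish for $|t|$ larger than some constant. We then put
\begin{equation}\label{four}
\bc=\int\hat\bc(x,n,\nu)\,e^{i\nu t}d\nu,\qquad A=\int|\hat\bc|\,d\nu .
\end{equation}
The function $\hat\bc$ is continuous and uniformly $O\big((1+\nu^2)^{-1}\big)$. Hence finite Riemann sums with non-zero nodes approximate both integrals, uniformly on ${\rm supp}\,\sigma$ and locally uniformly in $t$. These sums are of the form (\ref{trig}). Moreover, the Cauchy--Schwarz inequality and Plancherel's formula give $2A^2\le\lambda\|\bc\|^2+\lambda^{-1}\|\partial_t\bc\|^2$ for every $\lambda>0$, with the norms taken in $L^2(dt)$. Minimizing in $\lambda$ yields Carlson's inequality
\begin{equation}\label{carl}
A^2\le\|\bc\|_{L^2(dt)}\,\|\partial_t\bc\|_{L^2(dt)} .
\end{equation}
We summarize:

\begin{proposition}
If $\sigma$ is collision-free and $\bc$ is as in {\rm(\ref{trig})} or {\rm(\ref{four})}, then {\rm(\ref{mean})} is a mean field with energy $\int A^2d\sigma$.
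\end{proposition}

It remains to find collision-free measures with several directions at each point. Let $U$ be a ball, let $m$ be a unit vector, and let $\lambda=\sum\lambda_k\delta_{n_k}$ be a probability measure with $n_k\cdot m=0$. Choose disjoint open intervals $I_k\subset(0,1)$ of lengths $\lambda_k$ and put
\[
U_k=\{x\in U:\ (m\cdot x)/\epsilon\in I_k+\mathbb{Z}\}.
\]
The function $m\cdot x$ is constant along all these rays, so the $(U_k,n_k)$ form a packing. As $\epsilon\to0$ its measure tends to $1_Udx\otimes\lambda$. Approximating an arbitrary $\lambda$ by finite sums we get

\begin{proposition}
For every probability measure $\lambda$ on a great circle of $S^2$, the measure $1_Udx\otimes\lambda$ is collision-free.
\end{proposition}

One circle of directions is enough to produce every vector of $\C^3$. Indeed, fix $\omega\in S^2$ and $0<\gamma<\pi$, and let $\bar P$ be the average of $P_n$ over the circle $n\cdot\omega=\cos\gamma$. For $n$ on this circle write $\omega=n\cos\gamma+b\sin\gamma$ with $b\perp n$, and put
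\[
\be=\frac{b+i\,n\times b}{\sqrt2}\in\Pi_n,\qquad
\bff=\frac{b\cos\gamma-n\sin\gamma+i\,n\times b}{\sqrt2}\in\Pi_\omega .
\]
Then
\[
\bar\be\cdot\bff=\cos^2\frac\gamma2,\qquad
\bar\be\cdot\omega=\frac{\sin\gamma}{\sqrt2},\qquad
\bar\be\cdot\bar\bff=-\sin^2\frac\gamma2 .
\]
Since $\bar P$ commutes with the rotations about $\omega$, it is diagonal in the basis $\bff,\omega,\bar\bff$. Its eigenvalues are the squares of these three numbers. So $\bar P$ is invertible, and for $\bv=v_+\bff+v_0\omega+v_-\bar\bff$
\begin{equation}\label{circ}
P_n\bar P^{-1}\bv=\left(\frac{v_+}{\cos^2(\gamma/2)}+\frac{\sqrt2\,v_0}{\sin\gamma}
-\frac{v_-}{\sin^2(\gamma/2)}\right)\be .
\end{equation}
The average of (\ref{circ}) over the circle is $\bv$.

\section{Mean fields and energy-momentum}

Let $\bG\in C_c^\infty(\R^4,\C^3)$ be arbitrary. In Proposition 2 take $\lambda$ uniform on a great circle, and take $U$ so large that every ray meeting the support of $\bG$ starts in $U$. For $\gamma=\pi/2$ the eigenvalues of $\bar P$ are $\frac14,\frac12,\frac14$. Put
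\[
\bc(x,n,t)=P_n\bar P^{-1}\bG(t,x+tn).
\]
The substitution $x+tn\mapsto x$ shows that the field (\ref{mean}) is the given $\bG$. Moreover $|\bc|\le4|\bG|$ and $|\partial_t\bc|\le4\sqrt2\,|\partial\bG|$, where $\partial$ is the space-time gradient. By (\ref{carl}) and the Cauchy--Schwarz inequality, the energy is at most $16\sqrt2\,\|\bG\|\,\|\partial\bG\|$, with the norms of $L^2(\R^4)$.

Now $C_c^\infty$ is dense in $H^1(\R^4)$, and convergence in $H^1(\R^4)$ implies convergence in $L^2(\R^3)$ uniformly in $t$. Passing to a subsequence along which the energies converge, we obtain

\begin{theorem}
Every $\bG\in H^1(\R^4,\C^3)$ is a mean field, with energy
\[
W\le23\,\|\bG\|_{L^2(\R^4)}\,\|\partial\bG\|_{L^2(\R^4)}.
\]
\end{theorem}

Thus {\it the mean fields satisfy no differential equation at all}. A mean field may, for example, arise from zero and vanish again, although each $\bF_h$ conserves energy. Multiplying by a cut-off in time, we also see that ${\cal W}(\bM;J)$ is finite for every pulse $\bM$ and every bounded interval $J$.

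Next we bound the energy from below. For $\bv\in\C^3$ put
\[
\Lambda(\bv)=\big(|\bv|^2+|\bv\cdot\bv|\big)^{1/2}
=\sqrt2\,\max_\theta\big|{\rm Re}\,(e^{i\theta}\bv)\big| .
\]
The second expression shows that $\Lambda$ is a norm, known as the Lie norm. Hence $\int\Lambda^2dx$ is weakly lower semicontinuous on $L^2$. On a many-photon solution $\bF\cdot\bF=0$, so this integral is the energy. It follows that $W\ge\int\Lambda(\bG(t))^2dx$ for every mean field and every $t$.

To see that equality occurs, fix $\bv\neq0$ and a real $\phi\in C_c^\infty(\R^3)$. Choose $n$ orthogonal to the real and imaginary parts of $\bv$. Then $\bv=\alpha\be+\beta\bar\be$ with a unit vector $\be\in\Pi_n$, and $\Lambda(\bv)=|\alpha|+|\beta|$. In Proposition 2 take $U\supset{\rm supp}\,\phi$ and
\[
\lambda=\frac{|\alpha|\,\delta_n+|\beta|\,\delta_{-n}}{|\alpha|+|\beta|}.
\]
Give the directions $n$ and $-n$ the amplitudes $\Lambda(\bv)\phi\,e^{it}\alpha\be/|\alpha|$ and $\Lambda(\bv)\phi\,e^{it}\beta\bar\be/|\beta|$, omitting a direction of zero weight. Proposition 1 gives a mean field with $\bG(0)=\phi\bv$ and with energy $\Lambda(\bv)^2\int\phi^2dx$. We have proved

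\begin{theorem}
A mean field $\bG$ with energy $W$ satisfies, at every moment,
\[
W\ge\int\big(|\bG|^2+|\bG\cdot\bG|\big)\,dx .
\]
For every $\bv\in\C^3$ and every real $\phi\in C_c^\infty(\R^3)$, equality at $t=0$ is attained by a mean field with $\bG(0)=\phi\bv$.
\end{theorem}

In particular, the photons which build a field can carry exactly its Maxwell energy only if both invariants of the field vanish.

The energy-momentum tensor behaves quite differently from the field. We associate with a many-photon solution its distribution of energy over position, direction and frequency,
\[
\mu=\sum_k|\bS_k(0,x)|^2dx\otimes\delta_{n_k}\otimes\delta_{\nu_k}.
\]
The supports of the photons are disjoint, and the tensor of one photon is $|\bS|^2l^\alpha l^\beta$ with $l=(1,n)$. So for every test function $\Psi$
\begin{equation}\label{vlas}
\int Q^{\alpha\beta}\Psi\,dx\,dt=\int l^\alpha l^\beta\left(\int\Psi(t,x+tn)\,dt\right)d\mu .
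\end{equation}
The integrand on the right is a continuous function of $(x,n)$ with compact support. If the energies are bounded, the projections of the measures $\mu$ on $\R^3\times S^2$ have a subsequence which converges on all such functions. Hence every limit of the tensors $Q$ has again the form (\ref{vlas}).

Conversely, every finite positive measure on $\R^3\times S^2\times\R$ is a weak limit of finite sums $\sum w_k\delta_{(x_k,n_k,\nu_k)}$. After an arbitrarily small displacement of the points we have $\nu_k\neq0$, and for $k\neq l$
\[
n_k\neq n_l,\qquad x_k-x_l\notin\R\,(n_k-n_l).
\]
Then $\min_t|x_k-x_l+t(n_k-n_l)|>0$, so sufficiently small balls about the $x_k$ form a packing. Take the step field with energy $w_k$ and frequency $\nu_k$ in the $k$-th ball. Its distribution of energy tends to the given sum as the balls shrink. Since step fields are strong limits of many-photon solutions with the same directions and frequencies, we conclude:

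\begin{theorem}
Every finite positive measure on $\R^3\times S^2\times\R$ is the weak limit, as $h\to0$, of the energy distributions of many-photon solutions. The distributional limits of the energy-momentum tensors of many-photon solutions with bounded energy are exactly the tensors {\rm(\ref{vlas})} with a finite positive $\mu$, that is, the tensors of the massless Vlasov equation.
\end{theorem}

\section{Spherical distributions and Maxwell waves}

A Maxwell wave spreads, while a photon-like solution does not. We now measure this difference exactly, beginning with the lower bound.

Fix $R>0$ and $T\ge R$, and consider the shell
\[
\Sigma=\{(t,x):\ T\le t\le2T,\ \big||x|-t\big|\le R\}.
\]
Along the ray $(x,n)$ the function $s=|x+tn|-t$ satisfies
\[
s=x\cdot n+\frac{|x|^2-s^2}{2t}.
\]
If the ray is in $\Sigma$ at two moments $t_1<t_2$, subtraction gives
\[
\frac{|x|^2}{2}\,\frac{t_2-t_1}{t_1t_2}=s_1-s_2+\frac{s_1^2}{2t_1}-\frac{s_2^2}{2t_2}\le3R .
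\]
So, whatever its direction, the ray spends in $\Sigma$ a time of at most
\[
\tau(x)=\min\big(T,\ 24RT^2/|x|^2\big),\qquad\mbox{and}\qquad
\int\tau^2dx=\frac{16\pi}{3}\,T^2(24RT)^{3/2}.
\]
In a many-photon solution at most one occupied ray starts from each point. The modulus $|\bF|$ is constant along it, and each photon moves by translation. Therefore
\begin{equation}\label{shell}
\int_\Sigma|\bF|\,dx\,dt\le\int|\bF(0,x)|\,\tau(x)\,dx\le C\,R^{3/4}\,T^{7/4}\,W(\bF)^{1/2}.
\end{equation}

Let $\bM\neq0$ be a Maxwell field of finite energy. By (a) there is a pulse $\bN$, with data in some ball $|x|\le R$, for which the constant $\kappa=\int\bar\bN\cdot\bM\,dx$ is not zero. Suppose that a mean field with energy $W$ equals $\bM$ for $T\le t\le2T$. By (\ref{conv}), dominated convergence in $t$, (b) and (\ref{shell}),
\[
|\kappa|\,T=\lim_{h\to0}\left|\int_T^{2T}\!\!\int\bar\bN\cdot\bF_h\,dx\,dt\right|
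\le C(\bN)\,T^{3/4}\,W^{1/2}.
\]
Hence $W\ge c_0T^{1/2}$ with $c_0>0$ independent of $T$.

\medskip
The proof suggests how to attain this order. The rays should fill a ball of radius about $T^{1/2}$ at $t=0$, and each should start orthogonally to its radius vector. For such a ray $|x+tn|^2=|x|^2+t^2$, an identity familiar from Milnor's proof of the hairy ball theorem [11]. So we shall use spherical layers in place of plane ones.

Let $U$ be the ball $|x|<\ell$, let $\lambda_x$ be the uniform probability measure on the great circle $n\perp x$, and put
\begin{equation}\label{sph}
d\sigma=1_U(x)\,dx\,\lambda_x(dn).
\end{equation}
We show that $\sigma$ is collision-free. For an axis $m\in S^2$ consider the azimuthal field
\[
n_m(x)=\frac{m\times x}{|m\times x|}
\]
and the measure $\sigma_m=1_U\,dx\,\delta_{n_m(x)}$. By symmetry $\sigma$ is the average of $\sigma_m$ over $m\in S^2$, and $\sigma_m$ depends weakly continuously on $m$. So it is enough to treat a finite convex combination $\sum\lambda_k\sigma_{m_k}$ with pairwise non-parallel axes.

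With the intervals $I_k$ of Section 2, put
\[
U_k=\{x\in U:\ |x|/\epsilon\in I_k+\mathbb{Z}\}.
\]
Then $\sum1_{U_k}dx\,\delta_{n_{m_k}(x)}$ tends to $\sum\lambda_k\sigma_{m_k}$ as $\epsilon\to0$, so we may fix $\epsilon$.

The great circles $m_k^\perp$ have finitely many points of intersection, and $n_{m_k}$ takes each of these values at most on a half-plane. Remove these half-planes and the axis from $U_k$. In the remaining open set choose an open subset $U_k'$ with compact closure, losing arbitrarily little volume. By compactness there is $\eta>0$ such that for $x\in U_k'$, $x'\in U_l'$ and $k\ne l$
\begin{equation}\label{gap}
\big||x|^2-|x'|^2\big|\ge\eta,\qquad |n_{m_k}(x)-n_{m_l}(x')|\ge\eta .
\end{equation}

Finally, cut $U_k'$ by half-planes through its axis into open sectors of angle $\vartheta=2\pi/K$, with $K$ large and odd. Give each sector the constant direction $n$ which $n_{m_k}$ has on its middle half-plane. In the sector
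\[
|n-n_{m_k}(x)|\le\vartheta,\qquad |x\cdot n|\le\ell\vartheta .
\]
Suppose that $x+tn=x'+tn'$ for points $x,x'$ of two different sectors. There are two cases.

{\it The sectors have the same axis.} We have $(x-x')\cdot(n+n')=t(n'-n)\cdot(n'+n)=0$. Since $K$ is odd, the middle half-planes have azimuths $\varphi_0\pm\beta$ with $\vartheta/2\le\beta<\pi/2$. Then $n+n'$ is a non-zero normal to the plane through the axis with azimuth $\varphi_0$. This plane strictly separates the two open sectors, so $(x-x')\cdot(n+n')\neq0$, a contradiction.

{\it The sectors have different axes.} For $\vartheta\le\eta/4$ the second inequality (\ref{gap}) gives $|n-n'|\ge\eta/2$, whence $|t|\le4\ell/\eta$. From $|x+tn|^2=|x'+tn'|^2$ we get
\[
\big||x|^2-|x'|^2\big|=2|t|\,|x\cdot n-x'\cdot n'|\le16\,\ell^2\vartheta/\eta .
\]
For small $\vartheta$ this contradicts the first inequality (\ref{gap}).

So the sectors form a packing for all large odd $K$. As $K\to\infty$ its measure tends to $\sum1_{U_k'}dx\,\delta_{n_{m_k}(x)}$. This proves

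\begin{proposition}
The measure {\rm(\ref{sph})} is collision-free.
\end{proposition}

We now follow this distribution in time, using spherical coordinates. A ray which starts at the point $rb$, where $|b|=1$ and $b\perp n$, is at the moment $t$ at the point $\rho\omega$, with
\[
\rho^2=r^2+t^2,\qquad \omega=n\cos\gamma+b\sin\gamma,\qquad
\cos\gamma=\frac t\rho,\quad\sin\gamma=\frac r\rho .
\]
Since $r^2dr=(r/\rho)\,\rho^2d\rho$, the spatial density of the rays is $r/\rho$ in the region $0<\rho^2-t^2<\ell^2$ and zero outside it. By rotational symmetry their directions at the point $\rho\omega$ are uniformly distributed on the circle $n\cdot\omega=\cos\gamma$. This is the situation of formula (\ref{circ}).

Let $\bM$ be a pulse. Time translations preserve the class of many-photon solutions, so we may assume that its data are given at $t=-2R$ in the ball $|x|\le R$. By (b), for $t\ge0$ the pulse is supported where $s=\rho-t\in[R,3R]$. For some $r_0\ge4R$ we have
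\[
\bM=\rho^{-1}\bg(s,\omega,1/\rho)\qquad\mbox{for }t\ge0,\ \rho\ge r_0 .
\]
The terms of order $1/\rho$ in $\partial_t\bM=-i\,{\rm rot}\,\bM$ give $\partial_s\bg=i\,\omega\times\partial_s\bg$ at $1/\rho=0$. As $\bg$ has compact support in $s$, it follows that
\begin{equation}\label{peel}
\bg(s,\omega,0)\in\Pi_\omega .
\end{equation}

Let $r_1>2r_0$ and $\ell=2r_1$. Choose a continuous function $\chi(r)$ with values in $[0,1]$, equal to 1 on $[2r_0,r_1]$ and to 0 outside $[r_0,2r_1]$. On the rays of $\sigma$ put
\[
\bc=\chi(r)\,\frac\rho r\,P_n\bar P^{-1}\bM(t,\rho\omega)\quad\mbox{for }t>0,
\qquad \bc=0\quad\mbox{for }t\le0 .
\]
Here $\bar P$ corresponds to the current values of $\omega$ and $\gamma$. For $r\ge r_0$ and $t$ near zero we have $s>3R$, so $\bM$ vanishes there. Hence $\bc$ is smooth in $t$ and satisfies the assumptions made for (\ref{four}). For $t>0$ the mean field (\ref{mean}) equals $\chi\big(\sqrt{\rho^2-t^2}\,\big)\bM$ outside the light cone and zero inside it.

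On the support of $\bM$ we have $2Rt\le\rho^2-t^2\le3R(2t+3R)$. So the mean field coincides with $\bM$ for $T_0\le t\le T$ if we take
\[
T_0=2r_0^2/R,\qquad r_1^2=3R(2T+3R).
\]

It remains to estimate the energy. We use $s\in[R,3R]$ as a parameter along the ray and put $\zeta=s/r$. Then
\[
\tan\frac\gamma2=\zeta,\qquad
\frac1\rho=\frac{2s}{r^2(1+\zeta^2)},\qquad
t=\frac{r^2}{2s}-\frac s2 .
\]
Writing $\bM=v_+\bff+v_0\omega+v_-\bar\bff$, we obtain from (\ref{circ})
\[
\bc=\chi(r)\,\frac{(1+\zeta^2)^2}{2\zeta}
\left(v_++\frac{v_0}{\sqrt2\,\zeta}-\frac{v_-}{\zeta^2}\right)\be .
\]
Consider the variables $(s,1/r,b,n)$, which range over a compact set when $1/r=0$ is included. The component $v_+$ is $r^{-2}$ times a smooth function of them. By (\ref{peel}), the components $v_0$ and $v_-$ are $r^{-4}$ times smooth functions of them. Therefore
\[
|\bc|+|\partial_s\bc|\le C/r ,
\]
where $C$ does not depend on $r_1$. Since $C^{-1}r^2\le|dt/ds|\le Cr^2$, we get
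\[
\int|\bc|^2dt\le C,\qquad\int|\partial_t\bc|^2dt\le C/r^4 ,
\]
and (\ref{carl}) gives $A^2\le C/r^2$. By Propositions 1 and 3 the mean field has energy
\[
W\le C\int_{|x|<2r_1}\frac{dx}{|x|^2}=8\pi Cr_1\le C'\,T^{1/2}.
\]
Together with the lower bound this proves

\begin{theorem}
For every Maxwell field $\bM\neq0$ of finite energy there is $c_0>0$ such that ${\cal W}(\bM;[T,2T])\ge c_0T^{1/2}$ for all large $T$. In particular, $\bM$ is not a mean field on the whole of space-time. If $\bM$ is a pulse, there are also constants $T_0$ and $C$ such that for all large $T$
\[
c_0\,T^{1/2}\le{\cal W}(\bM;[T,2T])\le{\cal W}(\bM;[T_0,2T])\le C\,T^{1/2}.
\]
\end{theorem}

\noindent{\it Remark}. The lower bounds in Theorems 3 and 5 use neither Planck's relation nor the constancy of the scale factor. They hold for sums with disjoint supports of arbitrary solutions $\psi\be$ with $D|\psi|^2=0$. The upper bounds are attained within the narrower photon-like class. We have not determined all collision-free measures, nor the best constants in Theorem 5. The theorem concerns fields built of such plane-fronted solutions, and we make no claim about solutions of (\ref{eed}) whose rays spread.

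\bigskip
\noindent{\bf References}:
\medskip

1. Donev, S., Tashkova, M., {\it Extended Electrodynamics: III. Free Photons and (3+1)-Soliton-like Vacuum Solutions}, arXiv:patt-sol/9710003.

2. Donev, S., Trifonov, D., {\it How to Describe Photons as (3+1)-Solitons?}, arXiv:physics/9812009.

3. Donev, S., Tashkova, M., {\it On the Structure of the Nonlinear Vacuum Solutions in Extended Electrodynamics}, arXiv:hep-th/0204217.

4. Donev, S., Tashkova, M., {\it Geometric View on Photon-like Objects}, arXiv:1210.8323.

5. Tartar, L., {\it Compensated compactness and applications to partial differential equations}, in: Nonlinear Analysis and Mechanics, Heriot-Watt Symposium IV, Pitman, 1979.

6. DiPerna, R.J., Majda, A.J., {\it Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. {\bf 108} (1987), 667--689.

7. Burnett, G.A., {\it The high-frequency limit in general relativity}, J. Math. Phys. {\bf 30} (1989), 90--96.

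8. Friedlander, F.G., {\it On the radiation field of pulse solutions of the wave equation}, Proc. Roy. Soc. London A {\bf 269} (1962), 53--65.

9. H\"ormander, L., {\it Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

10. John, F., {\it On linear partial differential equations with analytic coefficients. Unique continuation of data}, Comm. Pure Appl. Math. {\bf 2} (1949), 209--253.

11. Milnor, J., {\it Analytic proofs of the ``hairy ball theorem'' and the Brouwer fixed point theorem}, Amer. Math. Monthly {\bf 85} (1978), 521--524.

\end{document}
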